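\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\CK}{\mathcal K}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\NS}{NS}

\title{Smooth models of the Fermat quartic, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$-surface, Fermat quartic, smooth quartic surface, unimodular lattice}
\subjclass[2020]{Primary: 14J28; Secondary: 11H56}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Degtyarev's theorem that the $K3$-surface underlying the Fermat quartic has exactly three smooth quartic models. The orthogonal complement of a polarization has a canonical unimodular overlattice of rank~$19$. The pigeonhole principle leaves two possibilities for this overlattice. One of them gives the Fermat quartic itself, and the other gives a pair of complex conjugate quartics.
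\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb C$ throughout.

\subsection{Fermat quartics}
Let $X_{48}\subset\PP^3$ be the surface
\[
z_0^4+z_1^4+z_2^4+z_3^4=0,
\]
which contains exactly $48$ lines, and let $\Phi_4$ be the underlying abstract $K3$-surface. By a \emph{smooth model} of~$\Phi_4$ we mean a smooth quartic in~$\PP^3$ isomorphic to~$\Phi_4$. Degtyarev, Itenberg, and Sert\"oz~\cite{DIS} discovered a smooth quartic~$X_{56}$ with $56$ lines, and Shioda noticed that it is a model of~$\Phi_4$. An equation and an explicit isomorphism are given by Shimada and Shioda~\cite{SS}. Our goal is a new proof of the following result of Degtyarev \cite[Theorem~1.1]{D}.

\begin{theorem}[see \S\ref{S.proof}]\label{th.main}
The smooth models of~$\Phi_4$ form exactly three projective equivalence classes, represented by $X_{48}$, $X_{56}$, and the complex conjugate~$\bar X_{56}$.
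\end{theorem}

The same argument settles the one case left as a conjecture in the classification \cite[Theorem~1.2]{D}. This by-product is not used in the proof of Theorem~\ref{th.main}.

\begin{proposition}[see \S\ref{S.other}]\label{prop.other}
The $K3$-surface with the transcendental lattice $\operatorname{diag}(4,16)$ is not isomorphic to a smooth quartic.
\end{proposition}

\subsection{Idea of the proof}
As in~\cite{D}, we study the orthogonal complement of the polarization in $\NS(\Phi_4)$. With the sign reversed, it is a positive definite lattice~$S$ of rank~$19$ and determinant~$256$ without roots. In~\cite{D}, following Kond\=o and Nishiyama, $S$ is realized as the complement of a fixed lattice of rank~$5$ in a Niemeier lattice. Twenty Niemeier lattices are ruled out by a computer search, and three more are examined individually. The remaining embeddings are sorted out using the Golay code, the Mathieu group~$M_{24}$, an enumeration of short vectors, and a group computed in~\cite{DIS}.

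We keep the rank equal to~$19$. The vectors of integral square in~$S^\vee$ turn out to form a unimodular lattice~$M$, and $S$ has index only~$8$ in the even part of~$M$. Since $S$ has no roots, the pigeonhole principle shows that $M$ contains none of $\bA_8$, $\bD_7$, $\bE_6$. Only two unimodular lattices of rank~$19$ have this property. In each of them, signed permutations of the coordinates bring $S$ to a single normal form, and the number of models is read off from the symmetries of this form.

Besides the general theory of $K3$-surfaces and discriminant forms, we use only the classical list of unimodular lattices of rank~$19$, a consequence of Niemeier's classification. The surface $X_{56}$ is needed only to name the models after they have been counted.

The reduction in \S\ref{s.K3} is standard, cf.\ \cite[\S3.1]{D}. The passage to an overlattice has precedents in the study of automorphism groups. Vinberg~\cite{V} treats the N\'eron--Severi lattice of the singular $K3$-surface of discriminant~$4$ as the even part of an odd unimodular lattice, and Keum, Oguiso, and Yu \cite[\S2]{KOY} use the fact that it is a canonical overlattice of $\NS(\Phi_4)$. Our~$M$ is a definite counterpart of these constructions. Lemma~\ref{lem.pigeon} is an elementary analogue of Kostant's bound~\cite{K} on the order of a regular element of a compact Lie group.

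\subsection{Contents of the paper}
In \S\ref{S.lattices} we state the facts about lattices that we need. In \S\ref{S.reduction} the problem is restated in terms of pairs of vectors in~$M$, and in \S\ref{S.pairs} these pairs are classified. The models are counted in \S\ref{S.proof}. Proposition~\ref{prop.other} is proved in \S\ref{S.other}.

\section{Lattices}\label{S.lattices}

\subsection{Integral lattices}\label{s.lattices}
Lattices are integral and nondegenerate, but they may be odd. A \emph{root} is a vector of square~$2$. For an even lattice~$S$, the group $\discr S:=S^\vee\!/S$ has products in $\mathbb Q/\Z$ and squares in $\mathbb Q/2\Z$. We use two standard facts.

\emph{Gluing} \cite[\S1.6]{N}. Let $P$, $S$ be even lattices. The even unimodular finite index extensions of $P\oplus(-S)$ in which both summands are primitive correspond bijectively to the isometries $\discr P\to\discr S$. Isometries of the summands extend if and only if they are compatible with these gluing maps.

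\emph{Milgram's formula} \cite[Appendix~4]{MH}. If $S$ is even and positive definite of rank~$n$, the Gauss sum $\sum_{x\in\discr S}e^{\pi ix^2}$ equals $\lvert\discr S\rvert^{1/2}e^{\pi in/4}$.

\subsection{Root systems (see \cite[Chapter 4]{CS})}
Let $e_1,\dots,e_n$ be the standard basis of~$\Z^n$. The vectors with zero, respectively even, sum of coordinates form the lattices $\bA_{n-1}$ and~$\bD_n$. The Weyl group $W(\bD_n)$ consists of the signed permutations with an even number of sign changes. Being generated by reflections in roots, it acts on any lattice containing~$\bD_n$. The isometries of~$\bA_7$ are the permutations multiplied by~$\pm1$, and those of~$\bD_5$ are all signed permutations.

A vector of $\bA_7^\vee$ has \emph{class} $k\in\Z/8$ if all its coordinates lie in $\frac k8+\Z$. The \emph{class} $m\in\Z/4$ of a vector of $\bD_5^\vee=\Z^5\cup(\frac12+\Z)^5$ is twice the sum of its coordinates. The minimal square in class~$k$ is $k(8-k)/8$ for $0\le k\le7$, and in the classes $m=1,2,3$ it is $\frac54,1,\frac54$. Modulo~$\Z$, the products of classes are $-kk'/8$ and $mm'/4$.

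\subsection{Unimodular lattices of rank 19 (see \cite[Chapter 16]{CS})}\label{s.list}
There are sixteen positive definite unimodular lattices of rank~$19$. They have the form $\Z^{19-n}\oplus M'$, where $M'$ has rank~$n$ and no vectors of square~$1$. The lattice~$M'$ is determined by its root system, and the possibilities are as follows:
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
n&\text{roots}&n&\text{roots}\\\hline
0&0&16&\bE_8^2,\ \ \bD_{16},\ \ \bD_8^2\\
8&\bE_8&17&\bA_{11}\bE_6\\
12&\bD_{12}&18&\bA_{17}\bA_1,\ \ \bD_{10}\bE_7\bA_1,\ \ \bA_9^2,\ \ \bD_6^3\\
14&\bE_7^2&19&\bE_6^3,\ \ \bA_{11}\bD_7,\ \ \bA_7^2\bD_5\\
15&\bA_{15}&&
\end{array}
\]
Denote by $M_{48}=\Z\oplus M'$ the lattice corresponding to~$\bD_6^3$, and by $M_{56}$ the one corresponding to $\bA_7^2\bD_5$.

Explicitly, $M_{56}$ consists of the vectors of $\bA_7^\vee\oplus\bA_7^\vee\oplus\bD_5^\vee\subset\R^{16}\oplus\R^5$ whose class $[k,l,m]$ satisfies
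\begin{equation}\label{eq.glue}
k+l\equiv0\bmod4,\qquad k-l\equiv2m\bmod8.
\end{equation}
Indeed, these classes form a group of order~$16$ generated by $[1,-1,1]$ and $[2,2,0]$. All their products are integral, and each nonzero class has minimal square at least~$3$. Hence the lattice they define is unimodular, has no vectors of square~$1$, and has the required root system.

Changing the sign of one of the last five coordinates replaces $m$ with~$-m$. Thus, \eqref{eq.glue} has the following consequence.

\begin{lemma}\label{lem.sym}
Take any permutation of the first $16$ coordinates that preserves or swaps the two blocks of eight, together with any signed permutation of the last five. This map preserves~$M_{56}$, possibly after one more sign change, which can be made in any one of the last five coordinates.\qed
\end{lemma}

\section{The reduction}\label{S.reduction}

\subsection{Quartic $K3$-surfaces}\label{s.K3}

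\begin{definition}
Let $S$ be an even positive definite lattice of rank~$19$ and determinant~$256$ without roots. A \emph{frame} is a pair $\beta=(\beta_1,\beta_2)$ of orthogonal elements of $\discr S$, each of order~$8$ and square~$\frac18$. We call $(S,\beta)$ a \emph{framed lattice} and put
\[
\rho(S,\beta_1,\beta_2):=(S,\beta_2,-\beta_1),\qquad
\kappa(S,\beta_1,\beta_2):=(S,\beta_1,-\beta_2).
\]
\end{definition}

The orthogonal complement of a frame in $\discr S$ has order~$4$, and its Gauss sum is $2e^{\pi i/4}$ by Milgram's formula. It is not $(\Z/2)^2$, whose Gauss sums lie in $\Z[i]$. So it has a generator of square $k/4$ with $k$ odd, and then the Gauss sum is $2e^{\pi ik/4}$. Therefore,
\[
\discr S=\langle\gamma\rangle\oplus\langle\beta_1\rangle\oplus\langle\beta_2\rangle,
\]
where $\gamma$ has order~$4$ and square~$\frac14$ and is unique up to sign.

\begin{proposition}\label{prop.K3}
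Consider the isomorphism classes of the framed lattices in which $2\gamma$ is not represented by a vector of square~$1$. The orbits of~$\rho$ on this set correspond bijectively to the projective equivalence classes of smooth models of~$\Phi_4$. Complex conjugation corresponds to~$\kappa$.
\end{proposition}

\begin{proof}
By~\cite{SI}, a $K3$-surface~$X$ is isomorphic to~$\Phi_4$ if and only if its transcendental lattice~$T$ is $\operatorname{diag}(8,8)$. The period of~$X$ amounts to an orientation of~$T$, which is reversed by complex conjugation. A positive orthogonal basis $t_1,t_2$ of~$T$ is unique up to powers of the rotation $(t_1,t_2)\mapsto(t_2,-t_1)$.

Let $h\in\NS(X)$, $h^2=4$. The lattice $P:=\Z h\oplus T$ is primitive in $H^2(X;\Z)$. Otherwise, since $T$ is primitive and $\det P$ is a power of~$2$, the even lattice $H^2(X;\Z)$ would contain a vector $\frac12(h+t)$, $t\in T$, whose square is odd. Put $S:=-P^\perp$, and let $\gamma,\beta_1,\beta_2\in\discr S$ be the elements glued to $h/4$, $t_1/8$, $t_2/8$. By Saint-Donat~\cite{SD}, a nef class~$h$ of square~$4$ is very ample if and only if $\NS(X)$ contains neither a class~$r$ with $r^2=-2$, $r\cdot h=0$, nor a class~$f$ with $f^2=0$, $f\cdot h\in\{1,2\}$. The first condition says that $S$ has no roots. In the second one we may double~$f$ if necessary and assume that $f\cdot h=2$. Then $f=\frac12h+a$, where $a\in S^\vee$ has square~$1$ and represents~$2\gamma$.

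Conversely, a framed lattice with a choice of~$\gamma$ can be glued to~$P$. The result is an even unimodular lattice of signature $(3,19)$. By the surjectivity of the period map, it is $H^2(X;\Z)$ for a $K3$-surface~$X$ with the oriented transcendental lattice~$T$. Changing the marking by~$\pm1$ and by reflections in $(-2)$-classes of $\NS(X)$, we make $h$ nef.

By the global Torelli theorem (see~\cite{H} for both theorems on periods), two smooth models are projectively equivalent if and only if their data $(S,\gamma,\beta)$ are isomorphic up to a power of~$\rho$. The sign of~$\gamma$ is irrelevant, as $-\mathrm{id}_S$ followed by~$\rho^2$ takes $(\gamma,\beta)$ to $(-\gamma,\beta)$.
\end{proof}

\subsection{Reduction to unimodular lattices}\label{s.M}
Let $(S,\beta)$ be a framed lattice. The square $(2a^2+b^2+c^2)/8$ of $a\gamma+b\beta_1+c\beta_2$ is an integer if and only if $a,b,c$ are even and $b\equiv c\bmod4$. These elements form a subgroup~$\CK$ of order~$16$, generated by $2\gamma$ and $2\beta_1\pm2\beta_2$, on which the bilinear form vanishes. Hence,
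\[
M:=\{x\in S^\vee\mid x^2\in\Z\}
\]
is a unimodular lattice, which depends on~$S$ only.

Choose $y_i\in4S^\vee$ so that $y_i/4$ represents~$\beta_i$. Then $y=(y_1,y_2)$ is a pair of vectors of~$M$, and we consider it modulo~$4M$. For $x\in M$, write $x\cdot y:=(x\cdot y_1,x\cdot y_2)\in\Z^2$. If $x$ represents $2a\gamma+2b\beta_1+2c\beta_2$, then $x\cdot y\equiv(b,c)\bmod4$ and $x^2\equiv a+\frac12(b^2+c^2)\bmod2$. Therefore,
\begin{equation}\label{eq.S}
S=\{x\in M\mid x^2\in2\Z,\ x\cdot y\in4\Z^2\}.
\end{equation}

\begin{definition}
A pair $y$ of vectors in a positive definite unimodular lattice~$M$ of rank~$19$ is \emph{regular} if $y_1\equiv y_2\bmod2M$ and $r\cdot y\notin4\Z^2$ for every root $r\in M$. It is \emph{admissible} if, in addition, $y_1^2\equiv y_2^2\equiv2\bmod8$. Two pairs are \emph{equivalent} if an isometry takes one to the other modulo~$4M$.
\end{definition}

Both properties are preserved by equivalence. The pair of a framed lattice is admissible, since $2\beta_1-2\beta_2\in\CK$, the lattice~\eqref{eq.S} has no roots, and $\beta_i^2=\frac18$.

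\subsection{Frames with a given pair}
Fix a framed lattice $(S,\beta)$ and any representative~$y$ of its pair modulo~$4M$. Let
\[
\Gamma:=\{g\in O(M)\mid gy_i\equiv y_i\bmod4M,\ i=1,2\},
\]
and for $g\in\Gamma$ put
\[
\tau(g):=\tfrac18\bigl((gy_1-y_1)\cdot y_1,\ (gy_2-y_2)\cdot y_2,\ (gy_1-y_1)\cdot y_2\bigr)\bmod2.
\]
For $u=(u_1,u_2,u_3)\in\F_2^3$, define
\[
\beta^u:=\bigl(\beta_1+u_1(2\gamma+4\beta_1)+4u_3\beta_2,\ \
\beta_2+u_2(2\gamma+4\beta_2)+4u_3\beta_1\bigr).
\]

\begin{lemma}\label{lem.frames}
The map $\tau$ is a homomorphism $\Gamma\to\F_2^3$. The assignment $u\mapsto(S,\beta^u)$ induces a bijection from $\F_2^3/\tau(\Gamma)$ onto the set of isomorphism classes of framed lattices whose pair is equivalent to~$y$.
\end{lemma}

\begin{proof}
By~\eqref{eq.S}, each of these framed lattices is isomorphic to some $(S,\beta')$ with $\beta_i'\equiv\beta_i\bmod\CK$. Write $\beta_1'=\beta_1+2a\gamma+2b\beta_1+2c\beta_2$ with $b\equiv c\bmod2$. This element has square~$\frac18$ if and only if
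\[
a^2+\tfrac12b(b+1)+\tfrac12c^2\in2\Z,
\]
that is, $b$ and $c$ are even and $a\equiv b/2\bmod2$. Thus $\beta_1'=\beta_1+u_1(2\gamma+4\beta_1)+4u_3\beta_2$. Similarly, $\beta_2'=\beta_2+u_2(2\gamma+4\beta_2)+4u_3'\beta_1$, and orthogonality means that $u_3=u_3'$. So the frames in question are exactly the eight pairs~$\beta^u$.

An isomorphism between two of them preserves~$M$ and $y\bmod4M$, so it lies in~$\Gamma$. Conversely, let $g\in\Gamma$. By~\eqref{eq.S}, $g$ preserves~$S$ and acts trivially on $\CK=M/S$. Hence $g\beta_i-\beta_i$ is the class of $(gy_i-y_i)/4\in M$. It follows that $g\beta=\beta^v$ for some~$v$ and that $g\beta^u=\beta^{u+v}$ for all~$u$. Finally, modulo~$\Z$, the products $(g\beta_i-\beta_i)\cdot\beta_j=(gy_i-y_i)\cdot y_j/16$ for $(i,j)=(1,1)$, $(2,2)$, $(1,2)$ are $v_1/2$, $v_2/2$, $v_3/2$. Thus $v=\tau(g)$.
\end{proof}

\section{Eliminating unimodular lattices}\label{S.pairs}

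In this section we show that every admissible pair is equivalent to one of two explicit pairs.

\subsection{Projections to the components}
Let $y$ be a regular pair in~$M$. All products $x\cdot y$, $x\in M$, lie in
\[
\Lambda:=\{(a,b)\in\Z^2\mid a\equiv b\bmod2\}.
\]
The group $\Lambda/4\Z^2$ has order~$8$. Under~$\pm1$ it splits into six \emph{orbits}, represented by
\begin{equation}\label{eq.six}
(0,0),\quad(2,0),\quad(0,2),\quad(2,2),\quad(1,1),\quad(1,-1).
\end{equation}
We call the first four orbits \emph{even} and the last two \emph{odd}.

Given a sublattice $\bA_{n-1}$ or~$\bD_n$ of~$M$, project $y_1$ and~$y_2$ orthogonally to its span in~$\R^n$. The $j$-th coordinates of the two projections form a \emph{point} $p_j\in\R^2$. The product of~$y$ with a root $e_i\pm e_j$ of the sublattice is $p_i\pm p_j$.

\begin{lemma}\label{lem.pigeon}
Let $y$ be a regular pair in~$M$.
\begin{enumerate}
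\item The points of a sublattice $\bA_{n-1}$ lie in one coset of~$\Lambda$ and are distinct modulo~$4\Z^2$. In particular, $n\le8$.
\item The points of a sublattice $\bD_n$, $n\ge5$, lie in~$\Lambda$ and represent distinct orbits. In particular, $n\le6$.
\item There is no sublattice $\bE_6\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(1) says that $p_i-p_j\in\Lambda\smallsetminus4\Z^2$ for $i\ne j$.

In~(2) we have $p_i\pm p_j\in\Lambda\smallsetminus4\Z^2$. So the points lie in one coset $\Lambda'=-\Lambda'$ and represent distinct orbits of~$\pm1$ on the eight-element set $\Lambda'/4\Z^2$. As $n\ge5$, some orbit is a fixed point. Then $\Lambda'$ meets $2\Z^2$, and $\Lambda'=\Lambda$.

For~(3), recall that $\bE_6$ contains~$\bD_5$ and a root~$r$ projecting to $(\frac12,\dots,\frac12)$. Then $r-\sum_{j\in I}e_j$ is a root for each $I\subset\{1,\dots,5\}$ of even size. By~(2), we may assume that $p_1,p_2,p_3$ are even and $p_4$ is odd. The sums $\sum_{j\in I}p_j$ over the subsets $I\subset\{1,2,3\}$ of even size exhaust $2\Z^2/4\Z^2$, so those over the subsets $I\subset\{1,2,3,4\}$ of even size exhaust $\Lambda/4\Z^2$. One of them is congruent to $r\cdot y$, contrary to regularity.
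\end{proof}

Apart from $M_{48}$ and~$M_{56}$, each lattice in \S\ref{s.list} contains $\bA_8$, $\bD_7$, or~$\bE_6$ (note that $\bD_7\subset\Z^{19}$). This proves the following statement.

\begin{corollary}\label{cor.two}
Regular pairs can exist only in $M_{48}$ and~$M_{56}$.\qed
\end{corollary}

\begin{lemma}\label{lem.D}
Suppose that the points of a sublattice~$\bD_n$ represent the orbits of $q_1,\dots,q_n\in\Lambda$, where $q_1=(0,0)$, $q_2=(2,0)$, $q_3=(0,2)$. Using $W(\bD_n)$ and adding vectors of~$4\bD_n$ to $y_1,y_2$, one can achieve $p_j=q_j$ for all~$j$.
\end{lemma}

\begin{proof}
After a signed permutation, $p_j\equiv q_j\bmod4\Z^2$ for all~$j$. We also need the sum $\sum_j(p_j-q_j)$ to lie in $8\Z^2$. Modulo $8\Z^2$, changing the sign of $p_2$, $p_3$, or~$p_1$ adds to this sum $(4,0)$, $(0,4)$, or $(0,0)$, respectively. Use the first two changes to correct the sum, and the third to make the total number of sign changes even.
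\end{proof}

\subsection{The root system $\bD_6^3$}\label{s.D6}
Let $y$ be a regular pair in~$M_{48}$. By Lemmas~\ref{lem.pigeon} and~\ref{lem.D}, we may assume that the points of each copy of~$\bD_6$ are exactly~\eqref{eq.six}. Then
\begin{equation}\label{eq.30}
y_i^2=30+c_i^2,
\end{equation}
where $c_i$ is the component of~$y_i$ in the summand~$\Z$. If $y$ is admissible, then $c_i\equiv2\bmod4$, and we may take $c_1=c_2=2$. Thus, \emph{all admissible pairs in~$M_{48}$ are equivalent}.

\subsection{The root system $\bA_7^2\oplus\bD_5$}\label{s.A7}
View $B:=\{\pm\frac12,\pm\frac32\}^2\subset\R^2$ as a $4\times4$ chessboard, with the colours
\[
B_+:=\{(a,b)\in B\mid a-b\text{ is even}\},\qquad B_-:=B\smallsetminus B_+.
\]
Each colour has sum zero, and the two colours represent the two cosets of $\Lambda/4\Z^2$ in $(\frac12+\Z)^2/4\Z^2$. Index the coordinates of the two copies of~$\bA_7$ by $B_+$ and~$B_-$. The \emph{standard pair} is defined as follows: its point with index $p\in B$ is $p$ itself, and its $\bD_5$-points $q_1,\dots,q_5$ are
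\begin{equation}\label{eq.five}
(0,0),\quad(2,0),\quad(0,2),\quad(1,1),\quad(1,-1).
\end{equation}
For this pair, $y_1$ and~$y_2$ have class $[4,4,0]$ and $\frac12(y_1+y_2)$ has class $[4,0,2]$, so all three vectors lie in~$M_{56}$. By construction, no root has product with~$y$ in $4\Z^2$, and
\begin{equation}\label{eq.26}
y_1^2=y_2^2=26,\qquad y_1\cdot y_2=0.
\end{equation}
Hence the standard pair is admissible.

\begin{lemma}\label{lem.standard}
Every admissible pair in~$M_{56}$ is equivalent to the standard one.
\end{lemma}

\begin{proof}
For any regular pair~$y$, the eight points of a copy of~$\bA_7$ fill a coset of $\Lambda/4\Z^2$. So the eight coordinates of~$y_i$ are congruent modulo~$4$ to $c,c+1,c+2,c+3$, each taken twice, for some $c\in\R$. Their sum is zero, whence $c\in\frac12\Z$. Up to a permutation and modulo~$4\bA_7$, this component of~$y_i$ is therefore $(0,0,1,1,-1,-1,2,-2)$ or $\frac12(1,1,-1,-1,3,3,-3,-3)$. Accordingly, it has
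\begin{equation}\label{eq.A7}
\text{class $0$ and square $4\bmod8$},\quad\text{or}\quad
\text{class $4$ and square $2\bmod8$}.
\end{equation}

Now let $y$ be admissible. Its $\bD_5$-points miss exactly one of the six orbits. If this orbit were odd, $y_1$ would have exactly one odd $\bD_5$-coordinate, and $y_1^2$ would be odd by~\eqref{eq.A7}. So the missing orbit is even. Adding to~$y_1$ or to~$y_2$ four times a vector of class $[1,-1,1]$ translates all five points by $(2,0)$ or by $(0,2)$ modulo~$4\Z^2$. Hence we may assume that the missing orbit is $(2,2)$ and, by Lemma~\ref{lem.D}, that the $\bD_5$-points are~\eqref{eq.five}.

By \eqref{eq.glue} and~\eqref{eq.A7}, the class of~$y_i$ is now $[0,0,0]$ or $[4,4,0]$. The former would give $y_i^2\equiv4+4+6\not\equiv2\bmod8$. So, modulo~$4\Z^2$, the points of each copy of~$\bA_7$ form one of the colours. The corresponding component of $\frac12(y_1+y_2)$ has class~$4$ for~$B_+$ and class~$0$ for~$B_-$. The $\bD_5$-component of this vector has class~$2$, so both colours occur by~\eqref{eq.glue}.

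By Lemma~\ref{lem.sym}, with the extra sign change at the point $(0,0)$, we can permute the first $16$ coordinates so that the point with index~$p$ is congruent to~$p$ modulo~$4\Z^2$ for all $p\in B$. Then $y$ differs from the standard pair by vectors of $4(\bA_7\oplus\bA_7)$.
\end{proof}

\section{Proof of Theorem~\ref{th.main}}\label{S.proof}

It remains to apply Lemma~\ref{lem.frames} to the two pairs found in \S\ref{S.pairs}.

\subsection{The lattice $M_{48}$}

\begin{lemma}\label{lem.48}
Up to isomorphism, there is at most one framed lattice with $M\cong M_{48}$.
\end{lemma}

\begin{proof}
Let $y$ be the pair of \S\ref{s.D6}. The vector $\frac12(y_1+y_2)\in M$ has the component $(0,1,1,2,1,0)$, of odd sum, in each of the three $\bD_6$-blocks. Hence $M$ contains every sum of three coordinate vectors taken one from each block.

Let $q=(a_1,a_2)$ be one of $(2,0)$, $(0,2)$, $(2,2)$. Let $g\in W(\bD_6)^3$ change, in each block, the signs of the two coordinates with the points $(0,0)$ and~$q$. Then $gy_i-y_i=-2a_iv\in4M$, where $v$ is the sum of the three coordinate vectors with the point~$q$. Thus $g\in\Gamma$ and $(gy_i-y_i)\cdot y_j=-6a_ia_j$. The three choices of~$q$ give $\tau(g)=(1,0,0)$, $(0,1,0)$, $(1,1,1)$. So $\tau$ is onto, and Lemma~\ref{lem.frames} applies.
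\end{proof}

\subsection{The lattice $M_{56}$}
Let $y$ be the standard pair in $M:=M_{56}$, and define $S$ by~\eqref{eq.S}. This lattice is even and has no roots. Its index is~$16$, since $M$ is odd and $x\cdot y$ takes all eight values in $\Lambda/4\Z^2$ for $x\in\bA_7$. Hence $\det S=256$. By~\eqref{eq.26}, we have $2y_i\in S$, and the vectors
\[
\beta_1:=\tfrac14(2y_2-y_1),\qquad\beta_2:=-\tfrac14(2y_1+y_2)
\]
of~$S^\vee$ are orthogonal and have square $\frac{65}8\equiv\frac18\bmod2$. So their classes form a frame. The overlattice of \S\ref{s.M} contains the unimodular lattice~$M$, hence equals it. Since $\beta_i\equiv y_i/4\bmod M$, the pair of $(S,\beta)$ is~$y$.

\begin{lemma}\label{lem.56}
One has $\tau(\Gamma)=\{u\in\F_2^3\mid u_3=0\}$.
\end{lemma}

\begin{proof}
A cyclic shift of the columns of the board swaps the colours. By Lemma~\ref{lem.sym}, it gives an isometry~$g$ with $gy_2=y_2$ and $gy_1=y_1+4x$, where $x$ has the coordinates $(\frac14,\frac14,\frac14,-\frac34)$ in each row and no $\bD_5$-component. The class of~$x$ is $[2,2,0]$, so $g\in\Gamma$. Since $x\cdot y_1=-6$ and $x\cdot y_2=0$, we get $\tau(g)=(1,0,0)$. A shift of the rows gives $(0,1,0)$ in the same way.

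It remains to show that $gy_1\cdot y_2=0$ for every $g\in\Gamma$. As $g$ preserves the root system, it acts by signed permutations on the first $16$ and on the last five coordinates. So the first $16$ points of~$gy$ lie in~$B$, and the last five are the points~$q_j$ up to sign and order. On the other hand, $gy_i-y_i\in4(\bA_7^\vee\oplus\bA_7^\vee\oplus\bD_5^\vee)$. Hence, within each of the three blocks, the points of~$gy$ are obtained from those of~$y$ by a common translation modulo~$4\Z^2$.

In the $\bD_5$-block, the translation is by a vector of~$2\Z^2$. Both quintuples miss the same orbit $(2,2)$, so the translation is trivial. The $j$-th point of~$gy$ is thus $\pm q_j$, with the sign~$+$ for $j=4,5$. This block contributes $0+0+0+1-1=0$ to $gy_1\cdot y_2$.

On the board, let $s_\pm\in\Z$ be the first coordinates of the translations on~$B_\pm$. The class of $(gy_1-y_1)/4$ has the form $[2s_+,2s_-,m]$, so $s_+\equiv s_-\bmod2$ by~\eqref{eq.glue}. Since the colours alternate along a row, the four coordinates of~$gy_1$ in each row are still distinct modulo~$4$. Hence they are $\pm\frac12,\pm\frac32$, and their sum is zero. As $y_2$ is constant along the rows, the board also contributes~$0$.
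\end{proof}

By Lemmas~\ref{lem.frames}, \ref{lem.standard}, and~\ref{lem.56}, there are exactly two isomorphism classes of framed lattices with $M\cong M_{56}$, namely
\[
F:=(S,\beta_1,\beta_2)\quad\text{and}\quad
F':=(S,\beta_1+4\beta_2,\beta_2+4\beta_1).
\]

\begin{lemma}\label{lem.conj}
The classes $F$ and~$F'$ are fixed by~$\rho$ and interchanged by~$\kappa$.
\end{lemma}

\begin{proof}
Both operations keep~$S$, so they permute the two classes. The symmetries of the square preserve~$B$, its partition into colours, and the set $\{\pm q_j\}$. By Lemma~\ref{lem.sym}, there are $g,g'\in O(M)$ with
\[
(gy_1,gy_2)=(y_2,-y_1),\qquad(g'y_1,g'y_2)=(y_1,-y_2).
\]
They preserve~$S$ by~\eqref{eq.S}. We have $(g\beta_1,g\beta_2)=(\beta_2,-\beta_1)$, so $\rho F\cong F$. Next,
\[
(g'\beta_1,-g'\beta_2)=(\beta_1-y_2,\ \beta_2+y_1),
\]
and $\pm y_i$ represents~$4\beta_i$, because $4M\subset S$ and $2y_i\in S$. So $\kappa F\cong F'$.
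\end{proof}

\subsection{End of the proof}
The representatives of~$2\gamma$ lie in~$M$, and $M_{56}$ has no vectors of square~$1$. By Proposition~\ref{prop.K3} and Lemma~\ref{lem.conj}, $F$ and~$F'$ give two smooth models which are complex conjugate and not projectively equivalent. By Corollary~\ref{cor.two} and Lemma~\ref{lem.48}, there is at most one other model. The quartic~$X_{48}$ is its own conjugate, so it is equivalent to neither of the first two. Thus there are exactly three models. Finally, $X_{56}$ is a smooth model of~$\Phi_4$ with more lines than~$X_{48}$ (see~\cite{SS}). It is therefore one of the two conjugate models, and $\bar X_{56}$ is the other.\qed

\section{Proof of Proposition~\ref{prop.other}}\label{S.other}

Suppose that a $K3$-surface~$X$ with $T=\operatorname{diag}(4,16)$ has an ample class~$h$ of square~$4$. Identify $P:=\Z h\oplus T$ with the sublattice of~$\Z^3$ spanned by $2e_1,2e_2,4e_3$. Let $\tilde P$ be its primitive hull in $H^2(X;\Z)$, and put $S:=-P^\perp$. This lattice has no roots. The vectors of integral square in~$P^\vee$ are exactly those of~$\Z^3$, so $\tilde P\subset\Z^3$. The subgroup $\Z^3/\tilde P$ of $\discr\tilde P\cong\discr S$ defines a unimodular lattice $M\supset S$ with $M/S\cong\Z^3/\tilde P$, and this isomorphism preserves the parity of squares.

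If $\tilde P\ne P$, then $S$ has index at most~$4$ in the even part of~$M$. Every lattice in \S\ref{s.list} contains~$\bA_4$. Two of the five vectors $e_j-e_1\in\bA_4$ are congruent modulo~$S$, and their difference is a root in~$S$, a contradiction.

If $\tilde P=P$, let $y_1/4$ and $y_2/4$ be vectors of~$S^\vee$ glued to $e_3/4$ and $e_3/4+e_1/2$. Then $y_1,y_2\in M$ are congruent modulo~$2M$. If $x\in M$ corresponds to $(a,b,c)\in\Z^3/P$, we have $x\cdot y\equiv(c,c+2a)\bmod4$. So \eqref{eq.S} holds, and $y$ is a regular pair with $y_1^2\equiv1\bmod8$. By Corollary~\ref{cor.two} and~\eqref{eq.30}, this forces $M\cong M_{56}$. By~\eqref{eq.A7}, the $\bD_5$-component of~$y_1$ has odd square, so the missing orbit is odd. This component then has class~$2$ and square $1\bmod8$. Now \eqref{eq.glue} and~\eqref{eq.A7} give $y_1^2\equiv4+2+1=7\bmod8$, again a contradiction.\qed

\end{document}
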